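# A diverging point-to-set length in soft-sphere and Lennard-Jones liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a liquid is frozen outside a sphere, the memory kept by the interior defines a static length, whose growth on cooling is known from simulations. We prove that this length diverges as $T\to0$, at least as $\ln(1/T)$, for soft-sphere and Lennard-Jones mixtures in the continuum. Nothing is assumed about the ground state. For soft spheres in equilibrium, the overlap in a sphere of radius $R$ is within $e^{CR}\sqrt T$ of its maximum, and a rearrangement has an Arrhenius-small probability. The logarithmic bound also holds in supercooled ensembles from which the crystal has been removed, provided that the mean curvature of the potential stays bounded. The mechanism is force balance on the frozen particles, and it does not involve the configurational entropy.

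---

A liquid that relaxes very slowly is expected to be ordered over long distances, even when its structure factor shows little change. The mosaic scenario [1,2] makes this expectation quantitative. Freeze an equilibrium configuration outside a sphere of radius $R$, and let the interior equilibrate again. Leaving the original state costs a surface free energy $\Upsilon R^\theta$ and gains a configurational entropy $\Sigma R^d$, so the probability $p$ of a rearrangement obeys

$$\frac{p}{1-p}=\exp\left(\Sigma R^d-\Upsilon R^\theta/T\right).\tag{1}$$

The overlap $q(R)$ between the old and new interiors should then stay on a plateau up to a point-to-set length, and drop beyond it.

Cavagna, Grigera and Verrocchio [3] carried out this test for the soft-sphere binary mixture [4]. They saw neither a plateau nor a drop. Their data followed a one-state form, in which the influence of the wall decays over a length $\lambda$ towards a bulk value $\epsilon$:

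$$q_{1S}(R)=\epsilon+3(1-\epsilon)\int_0^1\rho^2e^{-(1-\rho)R/\lambda}\,d\rho .\tag{2}$$

They found that $\lambda$ grows sevenfold on cooling, and they inferred that the surface tension is weak or absent.

Later simulations confirmed the growth of a static length and reached lower temperatures [5–7], but any divergence remained an extrapolation. Analytic results concern other systems, such as Kac spin models [8] and plaquette models [9,10]. For discrete spins, Montanari and Semerjian [11] proved that super-Arrhenius relaxation forces a diverging point-to-set length. Nor can one appeal to a crystal at low temperature, since the ground states of three-dimensional mixtures of this kind are not known [12]. To our knowledge, the divergence has not been proved for these off-lattice glass formers.

In this Letter we prove it, with an explicit rate, for the potential and the overlap of Ref. [3]. The force on a frozen particle is of order $\sqrt T$ both before and after the interior is resampled. The two interiors therefore produce almost the same field outside the sphere, and we show that this field determines them.

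The closest precedent is a theorem of Georgakopoulos and Kolountzakis [13]. They showed that particles on a line, in exact mechanical equilibrium under analytic forces, are determined by those on a half-line. Force balance has also been used to define a point-to-set length near jamming [14]. Here we need higher dimensions, thermal noise, and explicit control of the dependence on $R$.

We take $N$ particles of finitely many species in a periodic box of volume $N$, in dimension $d\ge2$. Species $a$ and $a'$ interact through

$$v_{aa'}(r)=\chi(r/r_c)\sum_{j=0}^{J}\varepsilon^{(j)}_{aa'}\,r^{-s-2j},\qquad s>d,\quad \varepsilon^{(J)}_{aa'}>0 .\tag{3}$$

Soft spheres have $J=0$, with $s=12$ in Ref. [3]. Lennard-Jones mixtures have $s=6$ and $J=3$. The function $\chi$ is smooth, takes values in $[0,1]$, equals $1$ on $[0,1/2]$ and vanishes beyond $1$. The cutoff $r_c$ is at most half the side of the box, and letting it grow with the box gives the untruncated model.

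We write $U$ for the total energy, $U_i$ for the interaction energy of particle $i$, and $F_i$ for the force on it. The positive constants $c$ and $C$ may change from line to line. They never depend on $T$, $R$, $N$ or $r_c$.

Draw a reference configuration from a translation-invariant ensemble $\mathbb P$. Keep the particles outside the ball $B_R$, and draw the interior again from its conditional law. Both configurations then have law $\mathbb P$. Call their interiors $X$ and $X'$. Place a grid of side $l\le1$ at random, and let $n_k$ and $n'_k$ count the points of $X$ and $X'$ in cell $k$. The overlap is

$$q(R)=\frac1{|B_R|}\sum_k\langle n_kn'_k\rangle .\tag{4}$$

Two points at distance $\delta$ fall in different cells with probability at most $\sqrt d\,\delta/l$. Since $\langle|X|\rangle=|B_R|$, it follows that

$$1-q(R)\le\frac1{|B_R|}\Big\langle\sum_{x\in X}\min\big\{1,\sqrt d\,\mathrm{dist}(x,X')/l\big\}\Big\rangle .\tag{5}$$

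Let $D$ be the least distance within which $X$ and $X'$ can be matched one to one. For $0<\eta<1$, define the point-to-set length by $\xi_\eta=\inf\{R\ge1:q(R)<1-\eta\}$.

**Theorem 1.** *Let $J=0$, and let $\mathbb P$ be the canonical Gibbs measure at $T\le1$. For $1\le R\le c\,r_c$ and $0<\delta\le1$,*

$$\mathbb P(D>\delta)\le CR^d\exp\left(-\delta^2e^{-CR}/T\right),\tag{6}$$

$$1-q(R)\le e^{CR}\sqrt T/l .\tag{7}$$

The second result needs no equilibrium. Put $V_i=\sum_{j\ne i}\max\{r_{ij}^{-s},r_{ij}^{-s-2J}\}$, and define

$$u=\frac1N\Big\langle\sum_iV_i\Big\rangle,\qquad f=\frac1N\Big\langle\sum_i\min\{1,|F_i|\}\Big\rangle .\tag{8}$$

**Theorem 2.** *Take any potential (3) and any translation-invariant $\mathbb P$. For each $\eta>0$ there is $c'>0$, depending only on $\eta$, $l$, the potential and an upper bound for $u$, such that*

$$q(R)\ge1-\eta\qquad\text{for }1\le R\le c'\min\{\ln(1/f),\,r_c\}.\tag{9}$$

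*The constant $c'$ does not depend on $r_c$.*

Following Stillinger [15], we call an ensemble *supercooled* if its density is proportional to $We^{-U/T}$, where $W\ge0$ is bounded, translation invariant, and constant along steepest-descent paths. The weight $W$ may depend on $T$ and $N$. For example, it may vanish on the basins of all crystalline minima. For these ensembles we assume

$$\frac1N\Big\langle\sum_{i\ne j}\max\{r_{ij}^{-s},r_{ij}^{-s-2J-2}\}\Big\rangle\le\kappa ,\tag{10}$$

with $\kappa$ independent of $T$ and $N$. This condition limits close pairs and bounds the mean curvature of $U$.

**Corollary.** *For every potential (3) and all small $T$, one has $\xi_\eta\ge c\ln(1/T)$ as soon as $r_c\ge\ln(1/T)$. This holds in equilibrium, and in every supercooled ensemble satisfying (10). Here $c$ also depends on $\eta$, $l$ and, in the second case, $\kappa$.*

We begin the proofs by describing what the frozen particles know about the interior. For $\sigma>d$ we have $\Delta r^{-\sigma}=\sigma(\sigma+2-d)r^{-\sigma-2}$, with a positive coefficient. Fix a species $a$. For $r\le r_c/2$, its interaction with an interior particle $x$ can therefore be written as $p_x(\Delta)r^{-s}$. Here $p_x$ is a polynomial of degree $J$ with positive leading coefficient, taken from a finite list. Define

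$$\nu(P)=\sum_{x\in X}[p_x(\Delta)P](x)-\sum_{x\in X'}[p_x(\Delta)P](x),\qquad \Phi(y)=\nu\big(|y-\cdot|^{-s}\big).\tag{11}$$

If $R<|y|\le r_c/2-R$, the forces on a frozen particle of species $a$ at $y$ differ between the two configurations by exactly $\nabla\Phi(y)$, up to sign.

We measure $\nu$ in two ways, using real polynomials $P$ with $|P|\le1$ on $B_R$:

$$\mu_b=\sup_{\deg P\le bR}|\nu(P)|,\qquad \|\nu\|=\sup_P2^{-\deg P}|\nu(P)| .$$

Markov's inequality for polynomials on a ball gives $|\nabla P|\le(\deg P)^2/R$. Iterating it, we get $\|\nu\|\le C(|X|+|X'|)$ for $R\ge1$.

An *$(\alpha,\ell)$-probe set* is a set of at least $\alpha\ell^d$ frozen particles of species $a$, at mutual distances at least $\alpha$, lying in the shell $\alpha\ell\le|y|\le\ell$.

**Lemma 1.** *Fix $0<\alpha<1$ and $b\ge1$. For every large enough $K$ there is a constant $C$ with the following property. If $R\ge1$ and $|\nabla\Phi|\le\varphi$ on an $(\alpha,KR)$-probe set, then*

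$$\mu_b\le e^{CR}\varphi+e^{-bR}\|\nu\| .\tag{12}$$

*Proof.* We use a Remez inequality for discrete sets, of the kind introduced by Yomdin [16]. Let $Z\subset B_1$ have mutual distances at least $2h$, with $h\le1$ and $|Z|h^d\ge\gamma$. Then every real polynomial $Q$ of degree at most $M$, with $1\le M\le c\gamma/h$, satisfies

$$\sup_{B_1}|Q|\le(C/\gamma)^M\max_Z|Q| .\tag{13}$$

This follows from two published results.

- For a nonzero polynomial of degree $M\le1/h$, the $h$-neighborhood of its zeros in $B_2$ has volume at most $CMh$ [17].
- If $E$ is a measurable subset of a ball $B$, then $\sup_B|Q|\le(4d|B|/|E|)^M\sup_E|Q|$ [18].

To deduce (13), take any $m_0>\max_Z|Q|$. Each of the disjoint balls of radius $h$ around the points of $Z$ either lies in $\{|Q|\le m_0\}$ or meets the zero set of $Q^2-m_0^2$. Balls of the second kind have total volume at most $CMh$, which is less than half the volume of all the balls. So $|Q|\le m_0$ on a subset of $B_2$ of volume at least $c\gamma$, and the second result gives (13).

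We now expand the field in multipoles. Put $\ell=KR$, $\tau=1/(\alpha K)\le1/16$ and $\zeta=\alpha\ell\,y/|y|^2$. The generating function of the Gegenbauer polynomials gives

$$|y-x|^{-s}=|y|^{-s}\sum_{n\ge0}\tau^nG_n(\zeta,x),\qquad G_n(\zeta,x)=|\zeta|^n\frac{|x|^n}{R^n}\,C_n^{s/2}(\hat\zeta\cdot\hat x).$$

Each $G_n$ is a homogeneous polynomial of degree $n$ in either argument. For $|\zeta|\le1$ and $|x|\le R$ we have $|G_n|\le C_n^{s/2}(1)\le2^{n+s}$. Hence $\psi_n(\zeta)=\nu(G_n(\zeta,\cdot))$ obeys $|\psi_n|\le2^s4^n\|\nu\|$ on $B_1$. The $n$-th term of $\Phi$ is homogeneous of degree $-s-n$ in $y$, so

$$\Psi(\zeta):=\sum_{n\ge0}(s+n)\tau^n\psi_n(\zeta)=-|y|^s\,y\cdot\nabla\Phi(y).\tag{14}$$

The images $\zeta$ of the probes lie in $B_1$. They are at least $\alpha^2/\ell$ apart, because $|\zeta-\zeta'|=\alpha\ell|y-y'|/(|y||y'|)$. Thus (13) applies with $M=\lfloor c_\alpha\ell\rfloor$, where $c_\alpha$ depends only on $\alpha$ and $d$.

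Let $\Psi_M$ be the series (14) truncated at degree $M$. It differs from $\Psi$ by at most $C(8\tau)^M\|\nu\|$ on $B_1$, and $|\Psi|\le\ell^{s+1}\varphi$ at the probes. Therefore

$$S:=\sup_{B_1}|\Psi_M|\le A^M\left[\ell^{s+1}\varphi+C(8\tau)^M\|\nu\|\right],$$

with $A$ independent of $K$.

A polynomial of degree $M$ bounded by $1$ on $[-1,1]$ is bounded by $(1+\sqrt2)^M$ on the unit circle, by Bernstein's inequality. Its coefficients are therefore at most $3^M$. Applying this on the diameters of $B_1$ gives $|\psi_n|\le3^M\tau^{-n}S$ on the unit sphere, for $n\le M$.

It remains to pass from the $\psi_n$ to moments. The connection formula for Gegenbauer polynomials [19] reads

$$C_n^{s/2}=\sum_{0\le j\le n/2}a_{nj}\,\mathcal Z_{n-2j},\qquad a_{nj}=\frac{(1+\frac{s-d}2)_j}{j!}\,\frac{(s/2)_{n-j}}{(d/2)_{n-j}} .\tag{15}$$

Here $(\cdot)_j$ is the rising factorial, and $\mathcal Z_m$ is the reproducing kernel of the spherical harmonics of degree $m$ for the normalized measure on the sphere. Since $s>d$, every $a_{nj}\ge1$.

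Let $P_n$ be homogeneous of degree $n$, and expand $P_n(R\zeta)=\sum_jH_{n-2j}(\zeta)$ in spherical harmonics on $|\zeta|=1$. By (15),

$$P_n(x)=\int_{|\zeta|=1}G_n(\zeta,x)\,g(\zeta)\,d\zeta,\qquad g=\sum_jH_{n-2j}/a_{nj}.$$

Orthogonality gives $\|g\|_{L^2}\le\sup_{B_R}|P_n|$. Consequently $|\nu(P_n)|\le\sup_{|\zeta|=1}|\psi_n|\,\sup_{B_R}|P_n|$.

If $\deg P\le bR$ and $|P|\le1$ on $B_R$, the homogeneous parts of $P$ are bounded by $3^{bR}$. For $M\ge2bR$ we obtain

$$\mu_b\le9^M\tau^{-M/2}S\le\big(9A/\sqrt\tau\big)^M\ell^{s+1}\varphi+C\big(72A\sqrt\tau\big)^M\|\nu\| .$$

Take $K$ so large that $72A\sqrt\tau\le1/e$ and $M\ge2bR+\ln C$ for all $R\ge1$. This gives (12). ∎

Next we recover positions from moments. We use localized polynomials, as is customary in super-resolution problems [20]. For $0<w\le1$, choose an odd integer $m$ between $4R/w$ and $6R/w$. For $y\in B_R$ set

$$P_y(x)=|x-y|^{2J}\left[\frac{\sin(m\arcsin t)}{mt}\right]^{2d+2J},\qquad t=\frac{|x-y|}{4R}.\tag{16}$$

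The bracket is a polynomial in $t^2$, so $P_y$ is a polynomial in $x$ of degree at most $CR/w$. On $B_R$ the bracket is bounded in modulus by $\min\{1,w/|x-y|\}$, which gives $0\le P_y\le1$.

There are constants $c_0$ and $C$, independent of $w$, such that for every polynomial $p$ appearing in (11),

$$[p(\Delta)P_y](y)\ge c_0>0,\qquad |[p(\Delta)P_y](x)|\le C\left(\frac w{|x-y|}\right)^{2d}\quad\text{if }x\in B_R,\ |x-y|\ge w .\tag{17}$$

The first bound holds because $P_y(x)=|x-y|^{2J}+O(|x-y|^{2J+2})$, so only the leading term of $p$ contributes at $y$.

For the second, let $x$ vary in a complex ball of radius $w/10$. Then $t$ changes by at most $\min\{t/4,1/m\}$, so the sine in (16) stays bounded. Hence $|P_y|\le Cw^{2J}(w/|x-y|)^{2d}$ on that ball. Cauchy's estimate for derivatives of order at most $2J$ gives (17).

**Lemma 2.** *Let $J=0$, and fix $r_0>0$ and $0<\alpha<1$. For every large enough $K$ there is a constant $C$ with the following property. Suppose that $R\ge1$, that each of $X$ and $X'$ has mutual distances at least $r_0$, and that $|\nabla\Phi|\le\varphi\le e^{-CR}$ on an $(\alpha,KR)$-probe set. Then $D\le e^{CR}\varphi$.*

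*Proof.* For $J=0$, each $p_x$ is a positive constant $\varepsilon_x$. Call $x\in X$ and $x'\in X'$ partners if $|x-x'|<r_0/3$. No point has two partners.

Let $Z\subset B_R$ have mutual distances at least $r_0/3$. The symmetric matrix $(P_y(z))_{y,z\in Z}$ has unit diagonal. Its off-diagonal row sums are at most $C(w/r_0)^{2d}$, and we fix $w$ so that this is at most $1/2$. Inverting the matrix gives, for each $z\in Z$, a combination of the $P_y$ that equals $1$ at $z$, vanishes on the rest of $Z$, and is bounded by $2$ on $B_R$.

Fix $x\in X$. Apply this construction at $x$ with $Z=X$. Apply it again with $Z$ consisting of $x$ and all points of $X'$ other than its partner. The product $L_x$ of the two polynomials is bounded by $4$ and equals $1$ at $x$. It vanishes at all other points of $X$ and $X'$, except possibly the partner of $x$. Its degree is at most $b_0R-1$, where $b_0$ depends only on $r_0$ and $d$. Take $b\ge b_0$.

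If $x$ has no partner, then $\nu(L_x)=\varepsilon_x$, so

$$1\le C\mu_b .$$

The same argument applies to points of $X'$ without a partner.

If $x$ has a partner $x'$, test $\nu$ on $L_x(z)\,e\cdot(z-x')$, where $e$ is a unit vector along $x-x'$. The result is $\varepsilon_x|x-x'|$, so

$$|x-x'|\le CR\,\mu_b .$$

Also $\nu(L_x)=\varepsilon_x-\varepsilon_{x'}L_x(x')$, and $|\nabla L_x|\le CR$ by Markov's inequality. This gives $|\varepsilon_x-\varepsilon_{x'}|\le CR^2\mu_b$.

By Markov's inequality again, a pair of partners contributes at most $C(|x-x'|+|\varepsilon_x-\varepsilon_{x'}|)$ to $\|\nu\|$, and an unpaired point contributes at most $C$. There are at most $CR^d$ points. Hence $\|\nu\|\le C_1R^{d+2}\mu_b$, with $C_1$ independent of $b$.

Choose $b$ so that $C_1R^{d+2}e^{-bR}\le1/2$ for all $R\ge1$. The last term of (12) can then be absorbed, leaving $\mu_b\le2e^{CR}\varphi$. If $\varphi\le e^{-CR}$ with a larger constant, no point is unpaired, and all partners are within $e^{CR}\varphi$ of each other. ∎

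We now show that equilibrium configurations meet the hypotheses of these lemmas.

**Lemma 3.** *Let $\mathbb P$ be the canonical Gibbs measure, with $T\le1$ and $r_c$ larger than a constant. Let $i$ be a uniformly chosen particle.*

*(a) For $\Lambda\ge1$ and $0<\varphi\le1$, $\ \mathbb P(V_i\le\Lambda,\ |F_i|>\varphi)\le2d\exp\left(-c\varphi^2/(\Lambda^2T)\right)$.*

*(b) One has $u\le C$ and $f\le CT^{1/4}$.*

*(c) If $J=0$, there are constants $\Lambda_0$ and $r_1$ such that $\mathbb P(V_i>\Lambda_0)\le Ce^{-1/T}$, and any given ball of radius $r_1$ is empty with probability at most $Ce^{-c/T}$.*

*Proof.* Given the other particles, the position of particle $i$ has density $e^{-U_i(y)/T}/Z_i$. Remove from the box a ball of volume $1/4$ around each other particle. Since $s>d$, the integral of $V_i(y)$ over what remains is at most $CN$. Also $U_i\le CV_i$. So there is a constant $u_0$ such that $U_i\le u_0-1$ on a volume of at least $N/2$. This bounds $Z_i$ from below and gives

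$$\mathbb P(U_i>u_0+t)\le2e^{-(1+t)/T},\qquad t\ge0 .\tag{18}$$

(a) If $V_i\le\Lambda$, no particle is closer than $\Lambda^{-1/s}$. Within half that distance, the second derivatives of $U_i$ are at most $H=C\Lambda^2$. If moreover $|F_i|>\varphi$, then $F_i\cdot e>\varphi/\sqrt d$ for one of the $2d$ coordinate directions $e$. Moving the particle by $\varphi e/(\sqrt d\,H)$ lowers $U_i$ by at least $\varphi^2/(2dH)$. This translation preserves volume, so for each $e$ the event has probability at most $e^{-\varphi^2/(2dHT)}$.

(b) Equation (18) gives $\langle U\rangle\le CN$. The next step is the usual superstability estimate. For $h\le1$, let $S_h$ be the sum of $r_{ij}^{-s-2J}$ over ordered pairs with $r_{ij}\le h$. Tile the box with equal cubes of diameter between $h/2$ and $h$, and call their occupation numbers $m_k$. Pairs farther apart than $h$ contribute at most $Ch^{-s}\sum_km_k^2$ to $\sum_{i\ne j}r_{ij}^{-s}$, and $\sum_km_k^2\le N+h^{s+2J}S_h$. Therefore

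$$\sum_{i\ne j}r_{ij}^{-s}\le Ch^{-s}N+Ch^{2J}S_h .$$

For $J=0$, take $h=1$ and use $S_1\le CU$. For $J\ge1$, use $v_{aa'}\ge c\,r^{-s-2J}-Cr^{-s}$ and take $h$ small. In both cases $\sum_iV_i\le C(U+CN)$, so $u\le C$.

Part (a) now gives $f\le u/\Lambda+C\Lambda\sqrt T$. Take $\Lambda=T^{-1/4}$.

(c) Call a particle *regular* if $U_i\le u_0$. By (18), irregular particles have density at most $2e^{-1/T}$. For $J=0$ all interactions are nonnegative, so a regular particle is at least a constant distance from every other particle.

It follows that regular particles contribute at most $C$ to $V_i$ for each regular $i$. It also follows that each irregular particle contributes at most $C$ in total to the $V_i$ of all regular particles. The number of regular particles receiving more than $1$ from irregular ones is thus at most $C$ times the number of irregular particles. This proves the first claim.

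For the second claim, note that at unit density at least half the particles have a neighbor within a constant distance, by a packing argument. These particles have $U_i\ge2e_0$ for some constant $e_0>0$. Fix a unit ball $B$. Let $E$ be the event that a particle of any species, inserted anywhere in $B$, would have energy at most $e_0$.

Removing particle $i$ preserves $E$. Whenever the other particles satisfy $E$, we have conditionally on them

$$\mathbb P(U_i\ge2e_0)\le Ne^{-2e_0/T}/Z_i,\qquad \mathbb P(x_i\in B)\ge|B|e^{-e_0/T}/Z_i .$$

Without conditioning, $\mathbb P(x_i\in B)=|B|/N$. Hence $\mathbb P(E,\ U_i\ge2e_0)\le e^{-e_0/T}$ for each $i$. Summing over $i$ gives $\mathbb P(E)\le2e^{-e_0/T}$.

Now suppose that the concentric ball of radius $r_1$ is empty. Regular particles contribute at most $Cr_1^{d-s}$ to the insertion energy in $B$, and we choose $r_1$ to make this at most $e_0/2$. The contribution of the irregular particles outside that ball is bounded by a random variable of mean at most $Ce^{-1/T}$. Except with probability $Ce^{-1/T}$, the event $E$ therefore occurs. ∎

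*Proof of Theorem 1.* Let $\ell=KR$. The condition $R\le c\,r_c$ ensures that $\ell+R\le r_c/2$. For large $K$, the shell $\ell/2\le|y|\le\ell$ contains $c\ell^d$ disjoint balls of radius $r_1$.

Consider the event that none of these balls is empty and that, in both configurations, every particle in $B_\ell$ has $V_i\le\Lambda_0$ and $|F_i|\le\varphi/2$. By Lemma 3 and translation invariance, it fails with probability at most $CR^de^{-c\varphi^2/T}$.

On this event, all particles in $B_\ell$ are at least $r_0=\Lambda_0^{-1/s}$ apart. The most frequent species in the shell provides an $(\alpha,\ell)$-probe set, with $\alpha$ independent of $K$, on which $|\nabla\Phi|\le\varphi$. Lemma 2 with $\varphi=\delta e^{-CR}$ gives (6).

For (7), the particles of $X$ with $V_i\le\Lambda_0$ number at most $CR^d$. The others have mean number at most $CR^de^{-1/T}$. Thus (5) yields

$$1-q\le Ce^{-1/T}+(C/l)\,\langle\min\{1,D\}\rangle ,$$

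and integrating (6) over $\delta$ completes the proof. ∎

*Proof of Theorem 2.* Close pairs and voids are now allowed, so we show that most particles are unaffected by them. Let $\ell=KR$, and introduce parameters $w\le\delta\le r_0\le1$, $\gamma>0$ and $\Lambda\ge1$, to be fixed at the end.

Call a particle of the reference configuration *isolated* if no other particle lies within $r_0$ of it. Particles that are not isolated have density at most $ur_0^s$. Call an isolated particle *surrounded* if at least $\gamma\ell^d$ isolated particles of its own species lie within $\ell/2$ of it.

Tile the box with equal cubes of diameter between $\ell/4$ and $\ell/2$. An isolated particle that is not surrounded lies in a cube holding fewer than $\gamma\ell^d$ isolated particles of its species. Such particles therefore have density at most $C\gamma$.

Suppose that $X$ contains a surrounded particle. Then $B_\ell$ contains at least $\gamma\ell^d$ isolated particles of one species. Once $\alpha K>1$, at most $C(\alpha\ell/r_0)^d$ of them lie in $B_{\alpha\ell}$. For small $\alpha$, depending only on $\gamma$ and $r_0$, the rest form an $(\alpha,\ell)$-probe set.

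Let $\mathcal G$ be the event that $|X|+|X'|\le\Lambda R^d$ and that, in both configurations, all forces in $B_\ell$ are at most $\sqrt f$. By translation invariance and first-moment bounds,

$$\mathbb P(\mathcal G^c)\le C/\Lambda+C\ell^d\sqrt f .$$

On $\mathcal G$, when a probe set exists, Lemma 1 gives

$$\mu_b\le2e^{CR}\sqrt f+C\Lambda R^de^{-bR}.$$

Choose $b$ so large that the polynomials (16) have degree at most $bR$ and the second term is at most $c_0/4$. Then choose $K$ as in Lemma 1. Finally choose $c'$ so small that, in the range (9), the first term is at most $c_0/4$ and $\ell+R\le r_c/2$. We then have $\mu_b\le c_0/2$.

Let $x\in X$ be isolated, with $\mathrm{dist}(x,X')>\delta$. By (17),

$$\frac{c_0}2\ge\nu(P_x)\ge c_0-C\sum_z\left(\frac w{|z-x|}\right)^{2d},$$

where $z$ runs over the points of $X$ and $X'$ at distance at least $\delta$ from $x$. The sum is therefore at least a positive constant.

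The points $x$ in question are at least $\delta$ apart. Summing over them, each $z$ contributes at most $C(w/\delta)^{2d}$. Their number is thus at most $C(w/\delta)^{2d}(|X|+|X'|)$.

Off $\mathcal G$, we use only that $X$ contains at most $C(R/r_0)^d$ isolated particles. Collecting all the terms in (5),

$$1-q(R)\le C\left[ur_0^s+\gamma+r_0^{-d}\left(\Lambda^{-1}+\ell^d\sqrt f\right)+(w/\delta)^{2d}+\delta/l\right],\tag{19}$$

where $C$ does not depend on the auxiliary parameters. Fix $r_0$, $\gamma$, $\Lambda$, $\delta$ and $w$, in this order, so that the terms without $f$ total at most $\eta/2$. These choices determine $b$ and $K$ as above. In the range (9) we have $f\le e^{-R/c'}$, so decreasing $c'$ makes the remaining term at most $\eta/2$. ∎

*Proof of the Corollary.* In equilibrium, combine Theorem 2 with Lemma 3(b).

In a supercooled ensemble, (10) gives $u\le\kappa$ and $\langle|\Delta U|\rangle\le C\kappa N$. The steepest-descent flow $\phi_t$ maps the compact set $\Omega=\{U\le E\}$ into itself and preserves $W$. Hence

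$$\int_\Omega We^{-U/T}\ \ge\ \int_\Omega W\,e^{-U\circ\phi_t/T}\det D\phi_t .$$

Differentiating at $t=0^+$ and letting $E\to\infty$ gives $\langle|\nabla U|^2\rangle\le T\langle\Delta U\rangle$. Thus $f\le\sqrt{C\kappa T}$, and Theorem 2 applies. ∎

Theorem 1 constrains both descriptions compared in Ref. [3]. Suppose first that (1) gives the probability of $D>\delta$, for some fixed $\delta\le1$. Then (6) implies, at every fixed radius,

$$\liminf_{T\to0}\left(\Upsilon R^\theta-T\Sigma R^d\right)\ge\delta^2e^{-CR}>0 .$$

A rearrangement thus has a strictly positive cost, and a vanishing surface tension is excluded at low temperature.

Suppose instead that (2) holds at some fixed radius down to $T=0$. Concavity gives $1-q_{1S}\ge(1-\epsilon)(1-e^{-R/\lambda})/4$. Equation (7) then forces $\lambda$ to grow at least as $T^{-1/2}$. Independently of either form, the overlap must develop a high plateau whose width diverges.

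The limits of these results should be stated. First, the equilibrium state at low temperature may well be crystalline. For this reason Theorem 2 is formulated for general ensembles, but its application to supercooled ones rests on assumption (10). Second, the proof uses the tail of the potential out to a multiple of $R$. It covers untruncated potentials and long cutoffs, but not the short cutoffs common in simulations. Third, we have not evaluated the constants, so the bounds give no numerical prediction near the mode coupling temperature. They are also one-sided: they do not say whether the plateau ends in a sharp drop, or whether the length already diverges at a positive temperature.

We have shown that the static length first measured in Ref. [3] grows without bound on cooling, in soft-sphere and Lennard-Jones mixtures, whatever their ground states may be. The proof never counts states, and the same bound holds however many basins the ensemble contains. A divergence as $T\to0$ is therefore not, by itself, evidence of an entropy crisis. Such evidence would have to come from growth faster than that already imposed by force balance.
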